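\documentclass[a4paper,USenglish]{lipics-v2018}
\usepackage{microtype}
\usepackage[linesnumbered,vlined,algoruled]{algorithm2e}
\usepackage{amsmath}
\usepackage{amsthm}

\title{Compare-and-Swap from Consensus Number One Primitives: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{}
\nolinenumbers

\newcommand{\mt}{\mathit}
\newcommand{\p}{\,|\,}
\newcommand{\rd}{\texttt{read}()}
\newcommand{\wrt}[1]{\texttt{write}(#1)}
\newcommand{\hfmx}[1]{\texttt{half-max}(#1)}
\newcommand{\mxwr}[1]{\texttt{max-write}(#1)}
\newcommand{\cas}[1]{\texttt{compare-and-swap}(#1)}
\newcommand{\valof}{\mathrm{value}}
\SetKwProg{Fn}{function}{}{}

\begin{document}
\maketitle

\begin{abstract}
  Compare-and-swap solves consensus for any number of processes, whereas
  neither of the primitives \emph{half-max} and \emph{max-write} solves it even
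  for two. Khanchandani and Wattenhofer proved that the two primitives together
  nevertheless give a wait-free and linearizable compare-and-swap register for
  \(n\) processes, with \(O(1)\) time per operation and \(O(n)\) registers whose
  size is logarithmic in the length of the execution. Their algorithm elects a
  winner in one register, looks up its value in a second and copies it to a
  third. The analysis takes twelve lemmas.

  In this paper, we prove the theorem without the lookup and the copy. The old
  and the new value are kept in the register that holds the election, and the
  parity of its sequence number tells which one is current. This register can
  change in only two ways, and linearizability follows from three short lemmas.
  The construction uses \(n+1\) registers and at most seven steps per operation.
  The same argument also gives a short proof for the original algorithm.
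\end{abstract}

\section{Introduction}
Synchronization instructions are traditionally ranked by their \emph{consensus
number}, the largest number of processes that can solve wait-free consensus with
the instruction and read-write registers~\cite{herlihy}. Compare-and-swap is at
the top of this ranking and ordinary reads and writes are at the bottom. Ellen
et al.~\cite{ellen} pointed out that the ranking breaks down when different
instructions may be applied to the same memory location. Two weak instructions
can then solve consensus for any number of processes.

Khanchandani and Wattenhofer~\cite{kw} showed that weak instructions can even
replace compare-and-swap at a constant cost. They introduced two primitives of
consensus number one, \emph{half-max} and \emph{max-write}, and used them to
implement a wait-free and linearizable compare-and-swap register in \(O(1)\)
time per operation. Much of their proof is concerned with keeping three places
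consistent: the register where a successful operation is chosen, the array where
its new value is announced, and the register where that value takes effect. Is
this separation needed?

In this paper, we show that it is not. In our implementation, a single step on a
single register both chooses the successful operation and changes the value of
the object. So there is no announcement that may have become stale, and no
moment at which a winner is chosen but its value is still to be copied. The
proof reduces to listing the two ways in which this register can change. It is
contained in Section~\ref{sec:ana} and uses no outside result.

We obtain all the asymptotic bounds of~\cite{kw}, including \(O(m+n)\) registers
for \(m\) objects. For one object, the number of registers drops from \(2n+2\)
to \(n+1\), and the number of steps of a compare-and-swap drops from ten to
seven. The price is a constant factor in the register width, since one register
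holds two values. The main theorem of~\cite{kw} is phrased as a statement about
a particular piece of pseudocode, so we also give a short proof of that literal
statement in Section~\ref{sec:orig}.

\section{Related Work}
Herlihy~\cite{herlihy} introduced consensus numbers and proved that consensus is
universal. After the observation of Ellen et al.~\cite{ellen}, Gelashvili et
al.~\cite{gelashvili} built a lock-free log from instructions of consensus
number at most two. Golab et al.~\cite{golab} implement compare-and-swap from
reads and writes with a constant number of remote memory references, but their
implementation is blocking.

The closest work is~\cite{kw}, a later version of which appeared
as~\cite{kw19}. Our comparisons refer to the text of~\cite{kw}. From it we take
the two primitives, the election by an odd max-write followed by an even
half-max, the per-process counters, and the rule that the losers of an election
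are linearized right after its winner.

The other two ingredients are known from different settings. Storing an old
value, a new value and a status that selects between them is the idea of the
\emph{locators} in the transactional memory of Herlihy et al.~\cite{dstm}.
Notifying the last successful process before its value is overwritten is the
idea of the recoverable compare-and-swap of Attiya et al.~\cite{attiya}. Our two
notification lines follow the variant of Ben-David et al.~\cite{bendavid}, which
uses counters and one array entry per process. These algorithms are built on top
of compare-and-swap, and the latter two use notifications because a crash can
erase a return value. We use them because our primitives have no return value in
the first place. Our contribution is to combine these ideas so that the copying
phase of~\cite{kw}, and the part of the proof that deals with it, disappears.

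\section{An Overview of the Method}
The object lives in one register \(P\) and passes through rounds
\(0,1,2,\ldots\), with one change of value per round. A process that wants to
change the value from \(a\) to \(b\) in round \(k\) uses max-write to store the
odd number \(2k+1\) in \(P\) together with both \(a\) and \(b\). While the number
is odd, the value of the object is taken to be \(a\). Hence such proposals may
overwrite each other without any visible effect. The process then uses half-max
to raise the number to \(2k+2\). The first half-max of the round shuts out
further proposals and, by making the number even, switches the value to the
\(b\) of the proposal that it finds in \(P\).

It remains to tell the author of that proposal that it has won. If the proposal
is still in \(P\) when the author looks, then it sees this for itself.
Otherwise, the process that first overwrote the proposal has left it a note.

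Section~\ref{sec:model} fixes the model, Section~\ref{sec:alg} gives the
algorithm and Section~\ref{sec:ana} proves it correct. Section~\ref{sec:orig}
treats the original algorithm, Section~\ref{sec:cn} the consensus numbers and
Section~\ref{sec:conc} the extension to many objects.

\section{Model}\label{sec:model}
We use the model of~\cite{kw}. There are \(n\) asynchronous processes with
identifiers \(1,\ldots,n\), which share \emph{registers}. A register has two
halves, the first of which holds an integer. We write its content as
\((s \p y)\), and the second half \(y\) may be split into further fields. Besides
read and write, a register with content \((s \p y)\) supports two atomic
operations that return nothing.
\begin{itemize}
\item half-max(\(t\)) changes the content to \((\max\{s,t\} \p y)\).
\item max-write(\(t \p z\)) changes the content to \((t \p z)\) if \(t \geq s\),
  and has no effect otherwise.
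\end{itemize}

A \emph{compare-and-swap register} holds a value, initially \(x\). The operation
read() returns this value. The operation compare-and-swap(\(a,b\)) replaces the
value by \(b\) and returns true if the value is \(a\), and only returns false if
it is not.

An implementation provides a function for each of these two operations, and a
process executes one \emph{call} of a function at a time. A \emph{step} is an
operation on a shared register, and an \emph{execution} is an interleaving of
the steps of the processes. A call starts with its first step and finishes with
its last. The implementation is \emph{wait-free} if every call finishes within
finitely many of its own steps. It is \emph{linearizable}~\cite{hw} if, in every
execution, all finished calls and some unfinished ones can be assigned
\emph{linearization points} within their durations so that performing the
operations in this order yields the values that the finished calls returned.

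\section{Algorithm}\label{sec:alg}
Algorithm~\ref{alg:new} uses a register \(P\) and an array \(R\) of \(n\)
registers. The first half of \(P\) is the field \(\mt{seq}\), and the second half
consists of the fields \(\mt{pid}\), \(c\), \(\mt{old}\) and \(\mt{new}\). The
pair \((\mt{pid},c)\) identifies a call by its process and that process's
counter. A content \(w\) of \(P\) represents the value
\[
  \valof(w) =
  \begin{cases}
    w.\mt{old} & \text{if } w.\mt{seq} \text{ is odd,}\\
    w.\mt{new} & \text{if } w.\mt{seq} \text{ is even.}
  \end{cases}
\]
The entry \(R[i]\) holds the largest counter of process \(i\) that has been
reported as successful. Only its first half is used, so we treat it as a number.

\begin{algorithm}[!htb]
  \Fn{\(\rd\)}{
    \KwRet{\(\valof(P.\rd)\)}\;
  }
  \Fn{\(\cas{a,b}\)}{
    \(w \leftarrow P.\rd\)\;\label{ln:first}
    \lIf{\(a \neq \valof(w)\) \textbf{or} \(a = b\)}{\KwRet{\((a = \valof(w))\)}\label{ln:test}}
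    \(k \leftarrow \lfloor w.\mt{seq}/2 \rfloor\), \(c \leftarrow c+1\)\;\label{ln:count}
    \lIf{\(w.\mt{seq}\) is even}{\(R[w.\mt{pid}].\hfmx{w.c}\)\label{ln:note1}}
    \(P.\mxwr{2k+1 \p \mt{id} \p c \p a \p b}\)\;\label{ln:propose}
    \(P.\hfmx{2k+2}\)\;\label{ln:seal}
    \(w \leftarrow P.\rd\)\;\label{ln:second}
    \lIf{\(w.\mt{seq}\) is even}{\(R[w.\mt{pid}].\hfmx{w.c}\)\label{ln:note2}}
    \KwRet{\((R[\mt{id}].\rd = c)\)}\;\label{ln:last}
  }
  \caption{Code for the process with identifier \(\mt{id}\). Its local counter
    \(c\) persists between calls. Initially, \(P = (0 \p 1 \p 0 \p x \p x)\),
    and all counters and all entries of \(R\) are \(0\).}
  \label{alg:new}
\end{algorithm}

A compare-and-swap that would leave the value unchanged returns at once
(Line~\ref{ln:test}). Any other call notifies the previous winner if it has seen
one (Line~\ref{ln:note1}), makes its proposal (Line~\ref{ln:propose}) and closes
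the round (Line~\ref{ln:seal}). It then looks for a winner once more
(Lines~\ref{ln:second} and~\ref{ln:note2}) and checks whether it has itself been
notified (Line~\ref{ln:last}).

\section{Analysis}\label{sec:ana}
Fix an execution. The \emph{current value} is \(\valof(P)\). The field
\(P.\mt{seq}\) never decreases, and \emph{round} \(k\) is the period in which
\(\lfloor P.\mt{seq}/2 \rfloor = k\). A compare-and-swap call that starts in
round \(k\) and does not return in Line~\ref{ln:test} is a \emph{contender} of
round \(k\). Its \emph{tag} is the pair \((\mt{id},c)\) after
Line~\ref{ln:count}. Different contenders have different tags, all with
\(c \geq 1\). If a round ends, then its \emph{winner} is the call whose tag is in
\(P\) right after the step that ends it.

\begin{definition}\label{def:lin}
  A call that is not a contender is linearized at its first step. The contenders
  of a round are linearized at the step that ends the round, the winner first
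  and the others in any order. If the round does not end, they are left out.
\end{definition}

We first list the ways in which \(P\) can change. The other two lemmas are read
off from this list.

\begin{lemma}\label{lem:steps}
  Every change of \(P\) in round \(k\) is made by a contender of round \(k\). It
  is either a \emph{proposal}, which sets \(P\) to
  \((2k+1 \p \mt{id} \p c \p a \p b)\) in Line~\ref{ln:propose}, or a
  \emph{seal}, which raises \(P.\mt{seq}\) from \(2k+1\) to \(2k+2\) in
  Line~\ref{ln:seal}.
\end{lemma}
\begin{proof}
  Only contenders modify \(P\). A contender of round \(j\) has seen
  \(P.\mt{seq} \geq 2j\), so its max-write can change \(P\) only if
  \(P.\mt{seq} \in \{2j,2j+1\}\). After this max-write we have
  \(P.\mt{seq} \geq 2j+1\), so its half-max can change \(P\) only if
  \(P.\mt{seq} = 2j+1\). Either change is made in round \(j\).
\end{proof}

\begin{lemma}\label{lem:value}
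  Throughout round \(k\), the current value is a constant \(v_k\), and
  \(v_0 = x\). If round \(k\) ends, then round \(k+1\) follows, and the winner is
  a contender of round \(k\) whose second argument is \(v_{k+1}\).
\end{lemma}
\begin{proof}
  A proposal does not end the round. It sets the current value to \(a\), which
  its contender found as the current value earlier in the same round. By
  induction, no proposal changes the current value. A seal starts round \(k+1\)
  and keeps the second half of \(P\), which was written by the last proposal of
  round \(k\). The author of that proposal is thus the winner, and its argument
  \(b\) becomes the current value as \(P.\mt{seq}\) is now even.
\end{proof}

\begin{lemma}\label{lem:return}
  A contender finishes only after its round has ended, and it returns true if
  and only if it is the winner.
\end{lemma}
\begin{proof}
  Consider a contender of round \(k\) with tag \((i,c)\). After its
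  Line~\ref{ln:seal} we have \(P.\mt{seq} \geq 2k+2\), so the round has ended.
  Say that a step \(R[i].\hfmx{c}\) \emph{notifies} this contender. Process \(i\)
  creates no tag with a larger counter during the call, so the call returns true
  exactly if it is notified before its Line~\ref{ln:last}.

  A notification requires that the tag was read from \(P\) with an even
  \(\mt{seq}\). By Lemma~\ref{lem:steps}, such a content is the initial one,
  whose counter is \(0\), or was left by a seal. So only winners are notified.

  Conversely, let the contender be the winner and let \(u\) be the content of
  \(P\) right after the seal of round \(k\). If the winner reads \(u\) in
  Line~\ref{ln:second}, then it notifies itself in Line~\ref{ln:note2}.
  Otherwise, \(u\) has already been replaced. By Lemma~\ref{lem:steps}, the step
  that replaced it is the first proposal of round \(k+1\). The author of this
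  proposal read \(P\) earlier in round \(k+1\), so it read \(u\) and notified the
  winner in Line~\ref{ln:note1} before it proposed.
\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
  A compare-and-swap register for \(n\) processes has a wait-free and
  linearizable implementation, with \(O(1)\) steps per call, from \(n+1\)
  registers that support read, half-max and max-write. For \(\ell\)-bit values
  and at most \(T\) calls, registers of \(O(\ell + \log n + \log T)\) bits
  suffice.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:return}, the points of Definition~\ref{def:lin} lie within
  the durations of their calls, and only unfinished calls are left out. We
  perform the operations in this order and show by induction that the object
  holds \(v_k\) when round \(k\) begins. This is true for \(k=0\).

  By Lemma~\ref{lem:value}, every call that starts in round \(k\) obtains \(v_k\)
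  in its first step. If it is not a contender, then it is a read or a
  compare-and-swap with \(a \neq v_k\) or \(a = b\). It leaves the object at
  \(v_k\) and returns the specified answer. Every contender has
  \(a = v_k \neq b\). So, at the end of the round, the winner succeeds and
  changes the object to \(v_{k+1} \neq v_k\), after which the other contenders
  fail. By Lemma~\ref{lem:return}, these are the answers that they return.

  In Algorithm~\ref{alg:new}, a read takes one step and a compare-and-swap takes
  at most seven. Each call raises \(P.\mt{seq}\) by at most \(2\) and a counter
  by at most \(1\), which gives the bound on the register size.
\end{proof}

\section{The Original Algorithm}\label{sec:orig}
The proof of Theorem~\ref{thm:main} is complete, and nothing in it depends on
this section. Here we apply its argument to the algorithm of~\cite{kw}, which is
restated as Algorithm~\ref{alg:old} with its two early returns merged into one
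line. The value is kept in a separate register \(V = (\mt{seq} \p \mt{val})\),
and new values are announced in an array \(A\).

\begin{algorithm}[!htb]
  \Fn{\(\rd\)}{
    \((\mt{seq} \p \mt{val}) \leftarrow V.\rd\), \KwRet{\(\mt{val}\)}\;
  }
  \Fn{\(\cas{a,b}\)}{
    \((\mt{seq} \p \mt{val}) \leftarrow V.\rd\)\;
    \lIf{\(a \neq \mt{val}\) \textbf{or} \(a = b\)}{\KwRet{\((a = \mt{val})\)}\label{ln:otest}}
    \(c \leftarrow c+1\)\;
    \(A[\mt{id}].\wrt{c \p b}\)\;
    \(R[\mt{id}].\wrt{c \p \mathrm{false}}\)\;
    \(P.\mxwr{\mt{seq}+1 \p \mt{id} \p c}\)\;
    \(P.\hfmx{\mt{seq}+2}\)\;
    \((\mt{seq} \p \mt{pid} \p \mt{cp}) \leftarrow P.\rd\)\;
    \((\mt{ca} \p \mt{val}) \leftarrow A[\mt{pid}].\rd\)\;
    \If{\(\mt{seq}\) is even \textbf{and} \(\mt{cp} = \mt{ca}\)\label{ln:ocheck}}{
      \(R[\mt{pid}].\mxwr{\mt{ca} \p \mathrm{true}}\)\;
      \(V.\mxwr{\mt{seq} \p \mt{val}}\)\;
    }
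    \((\mt{ca} \p \mt{ret}) \leftarrow R[\mt{id}].\rd\), \KwRet{\(\mt{ret}\)}\;
  }
  \caption{The algorithm of Khanchandani and Wattenhofer~\cite{kw}. Initially,
    \(V = (0 \p x)\), and \(P.\mt{seq}\) and all counters are \(0\).}
  \label{alg:old}
\end{algorithm}

\begin{theorem}\label{thm:old}
  Algorithm~\ref{alg:old} implements a compare-and-swap register. It is
  linearizable and wait-free, and each call takes \(O(1)\) steps.
\end{theorem}
\begin{proof}
  A call takes at most ten steps. Neither \(P.\mt{seq}\) nor \(V.\mt{seq}\) ever
  decreases, and the latter is always even. Let the current value be
  \(V.\mt{val}\) and let round \(k\) be the period in which \(V.\mt{seq} = 2k\).
  Contenders and tags are as before, with Line~\ref{ln:otest} as the early
  return. The linearizability argument for Theorem~\ref{thm:main} uses only the
  statements of Lemmas~\ref{lem:value} and~\ref{lem:return}. So it suffices to
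  name the winners and verify these statements.

  \emph{Values.} A contender's half-max follows its max-write. Hence
  \(P.\mt{seq}\) can reach \(2k+2\) only from \(2k+1\), when \(P\) holds the tag
  of a contender of round \(k\). This is the winner \(W_k\), and we call its
  second argument \(v_{k+1}\). Its tag \((i,c)\) stays in \(P\) while
  \(P.\mt{seq} = 2k+2\), because max-writes on \(P\) have odd first arguments. A
  call that passes the test in Line~\ref{ln:ocheck} has \(\mt{seq} = 2k+2\) for
  some \(k \geq 0\), so it has read this tag and then the announcement of
  \(W_k\). It therefore \emph{publishes} \(W_k\): it max-writes
  \((c \p \mathrm{true})\) to \(R[i]\) and then \((2k+2 \p v_{k+1})\) to \(V\).
  As \(W_k\) started in round \(k\), we have \(V.\mt{seq} \geq 2k\) by then. So
  \(V\) runs through \((0 \p x), (2 \p v_1), (4 \p v_2), \ldots\), which is the
  statement of Lemma~\ref{lem:value}.

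  \emph{End of a round.} Suppose that a contender of round \(k\) finishes during
  round \(k\), and take the first one that does. No later round has a contender
  yet, so \(P.\mt{seq} \leq 2k+2\). After its own half-max, this contender thus
  read \(2k+2\) and the tag of \(W_k\). As \(W_k\) had not finished, the
  announcement of \(W_k\) was still in \(A\). So the contender published \(W_k\)
  and the round is over, a contradiction.

  \emph{Return values.} A contender with tag \((i,c)\) writes
  \((c \p \mathrm{false})\) to \(R[i]\) before its tag can appear in \(P\). From
  then until it finishes, only a publication of this very contender can change
  \(R[i]\), since earlier calls of \(i\) have smaller counters. Hence a contender
  that is not a winner returns false. The step that ends round \(k\) completes a
  publication of \(W_k\) and precedes the last step of \(W_k\), so \(W_k\) returns
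  true. With the previous paragraph, this is the statement of
  Lemma~\ref{lem:return}.
\end{proof}

\section{Consensus Numbers}\label{sec:cn}
For completeness, we show that both primitives have consensus number one, by the
overwriting argument of Herlihy~\cite{herlihy}. Let the registers support read,
write and just one of the two primitives.

Of any two operations other than reads on the same register, one operation \(t\)
\emph{overwrites} the other operation \(s\), meaning that \(s\) followed by \(t\)
leaves the same content as \(t\) alone. If one of them is a write, take it as
\(t\). Otherwise, let \(t\) be one with the larger first argument. If this
argument is below the first half of the register, then neither operation has an
effect. If not, then \(t\) determines every half that \(s\) could have changed.

Now suppose that two processes solve wait-free consensus. With inputs \(0\) and
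\(1\), both decisions are possible, as either process may run alone. By
wait-freedom, some reachable configuration \(C\) still allows both decisions,
while the next steps \(s\) and \(t\) of the two processes force opposite ones. If
these steps access different registers, then \(Cst = Cts\), a contradiction.
Otherwise, we can name them so that \(s\) is a read or \(t\) overwrites \(s\).
Then \(Cst\) and \(Ct\) agree on all registers and on the state of the process
that performs \(t\). Running alone, this process decides the same value from
both, which is again a contradiction.

\section{Conclusion}\label{sec:conc}
Algorithm~\ref{alg:new} extends to \(m\) compare-and-swap registers with \(m+n\)
registers in total. Each object gets its own register \(P\), while the array
\(R\) and the local counters are common to all objects.
Lemmas~\ref{lem:steps} and~\ref{lem:value} concern only the register \(P\) of one
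object. The proof of Lemma~\ref{lem:return} is unchanged as well, because tags
are still unique and a process still has one call in progress at a time. Thus,
an algorithm that uses compare-and-swap and read-write registers can be run with
consensus number one instructions at a constant factor in time.

As in~\cite{kw}, the sequence numbers and counters grow with the execution. We
have not addressed whether constant time is possible with registers whose size
is independent of the number of calls.

\end{document}
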